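\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[DIV=10]{typearea}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist,1]{label={\upshape(\roman*)},ref={(\roman*)},leftmargin=*,align=left}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{conj}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{constr}[subsubsection]{Construction}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
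\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\hw}{\mathrm{Hw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Locality of regularity and the discreteness conjecture]{Locality of regularity for spectral stacks and Sosnilo's discreteness conjecture}
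\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a noetherian connective $\sE_2$-ring is regular as soon as its localizations at maximal ideals are, and that this fails for $\sE_1$-rings.
We deduce that a spectral stack with a smooth noetherian atlas and a compactly generated category of quasi-coherent sheaves is homologically regular if and only if it is regular and its structure sheaf is compact.
For quotient stacks $[\Spec R/G]$, we remove from a theorem of Sosnilo the assumptions that $\pi_0(R)$ is of finite type and that the graded ring $\pi_*(R)$ is noetherian.

We also settle Sosnilo's conjecture on the discreteness of weight-hearts.
It is false as stated, but it holds for every rigid monoidal stable $\infty$-category, symmetric or not.
In the rigid case the boundedness assumption can be weakened to a single sufficiently long gap in the homotopy of the unit.
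\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\parskip 0pt
\tableofcontents
\parskip 0.2cm

\section{Introduction}

Let $R$ be a noetherian connective ring spectrum.
It is called \emph{regular} if all coherent $R$-modules are perfect, or equivalently, if perfect modules are closed under truncations.
Barwick and Lawson \cite{BL} studied this condition under the name ``almost regular''.
For a spectral stack $X$ it has two analogues, both introduced by Sosnilo in \cite{S}.
One calls $X$ \emph{regular} if it has a smooth cover by the spectrum of a regular ring, and \emph{homologically regular} if the compact objects of $\Qcoh(X)$ are closed under truncations.
Sosnilo compares the two for $X=[\Spec R/G]$, where $G$ is a smooth affine group over a field $k$ and either $G$ is linearly reductive or $k$ has characteristic zero.
He proves that they agree if $\pi_0(R)$ is of finite type over $k$ and the graded ring $\pi_*(R)$ is noetherian \cite[Thm.~2.4.4]{S}.
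For classical noetherian algebraic stacks, De Deyn, Lank, Manali Rahul and Peng have since shown that regularity is equivalent to perfectness of all coherent complexes \cite[Prop.~1.3]{DLMP}.

The assumption on $\pi_*(R)$ is needed in \cite{S} to pass from the local rings of $R$ to $R$ itself.
For discrete rings this step is a lemma of Bass and Murthy \cite[Lem.~4.5]{BM}.
For unbounded ring spectra it can fail, because the locus where a coherent module is perfect need not be open: we give a quasi-commutative $\sE_1$-ring that is not regular although all its local rings are (Proposition~\ref{prop:E1}).
Our first result is that this cannot happen for $\sE_2$-rings, and in particular for $\sE_\infty$-rings (Theorem~\ref{thm:local}).
The proof combines a Gorenstein property with the New Intersection Theorem.

We then compare the two notions of regularity for stacks that need not be quotients and need not be defined over a field.
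If $X$ has a smooth noetherian atlas, then $X$ is regular if and only if its coherent sheaves are perfect.
If moreover $\Qcoh(X)$ is compactly generated, then $X$ is homologically regular if and only if it is regular and $\sO_X$ is compact (Theorem~\ref{thm:stacks}).
For quotient stacks we obtain Sosnilo's theorem for every noetherian $R$, together with a version for non-smooth groups (Corollary~\ref{cor:quotient}).

A regular $\sE_\infty$-ring with only finitely many nonzero homotopy groups is discrete.
This is due to J{\o}rgensen for dg-algebras \cite{J} and to Lurie in general \cite[Lem.~11.3.3.3]{SAG}, and it is extended in \cite{S} to quasi-commutative $\sE_1$-rings and to the quotient stacks above.
Sosnilo conjectured a categorical form of these results: if a symmetric monoidal stable $\infty$-category has a compatible bounded weight structure with an adjacent t-structure, and the mapping spaces of the weight-heart are uniformly truncated, then the weight-heart is discrete (Conjecture~\ref{conj}).
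He verified this for categories coming from his quotient stacks.

We prove the conjecture for all rigid categories (Theorem~\ref{thm:rigid}).
The monoidal structure need not be symmetric, or even braided, and of the adjacent t-structure we use only the truncation $\tau_{\le 0}\un$ of the unit.
Boundedness can be weakened too.
If $\tau_{\ge1}\un$ has weights $\le d$, it is enough that the homotopy of the unit vanishes in $d$ consecutive positive degrees, and here $d$ cannot be replaced by $d-1$.
As a consequence, a connected spectral stack $X$ with $\pi_0(\sO_X)$ perfect is discrete as soon as it is bounded at one point, without any noetherian assumption (Corollary~\ref{cor:onepoint}).
The proof is a trace argument in the spirit of Lenzing's work on rings of finite global dimension \cite{Len}, and it borrows a diagram from May's proof of the additivity of traces \cite{May}.

Finally, we show that the conjecture is false without rigidity.
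Over any field there is a counterexample given by the perfect modules over a five-dimensional graded algebra (Theorem~\ref{thm:counter}).

\section{Regular ring spectra}

\ssec{Preliminaries}

We use homological grading, and write $\Hom$ for $\pi_0\Maps$ in a stable $\infty$-category.
Monoidal structures on stable $\infty$-categories are always exact in each variable.

\sssec{}
A connective $\sE_1$-ring $R$ is \emph{noetherian} if $\pi_0(R)$ is left noetherian and every $\pi_i(R)$ is a finitely generated left $\pi_0(R)$-module.
Over such a ring, a left module is \emph{almost perfect} if it is bounded below and has finitely generated homotopy groups, and \emph{coherent} if in addition it is bounded above.
An almost perfect module is perfect exactly when it has finite tor-amplitude \cite[Props.~7.2.4.17, 7.2.4.23]{HA}.
A noetherian $R$ is \emph{regular} if its coherent modules are perfect.
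By the Postnikov filtration, it is enough to test this on discrete modules.

\sssec{}
A \emph{dual} of an object $X$ of a monoidal stable $\infty$-category is an object $X^\vee$ with maps $X^\vee\otimes X\to\un$ and $\un\to X\otimes X^\vee$ satisfying the triangle identities up to homotopy.
These give natural isomorphisms
\begin{equation}\label{eq:dual}
\Hom(U\otimes X,V)\cong\Hom(U,V\otimes X^\vee),\qquad
\Hom(X^\vee\otimes U,V)\cong\Hom(U,X\otimes V).
\end{equation}
The category is \emph{rigid} if every object has a dual and is a dual.
In that case $X\mapsto X^\vee$ is an exact anti-equivalence, whose inverse we denote by $X\mapsto{}^\vee X$.

\sssec{}\label{sss:E2}
Let $R$ be a connective $\sE_2$-ring.
The $\infty$-category $\Mod_R$ of left $R$-modules has a monoidal structure with unit $R$ that preserves colimits in each variable.
For a map of $\sE_2$-rings $f\colon R\to S$, the extension of scalars $f^*$ is monoidal \cite[\S\S4.8.5, 7.1.2]{HA}.
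We will apply this to the localizations $R\to R_\fp$, and to the maps from $R$ to discrete commutative $\pi_0(R)$-algebras.
The perfect modules form the thick subcategory generated by the unit, so $\Mod_R^\perf$ is rigid.
There are projection formulas
\begin{equation}\label{eq:proj}
f_*S\otimes M\simeq f_*f^*M\simeq M\otimes f_*S,
\end{equation}
since the canonical comparison maps are equivalences for $M=R$ and all three functors preserve colimits.
An element $x\in\pi_0(R)$ is an endomorphism of the unit.
By the interchange law, both $x\otimes\id_M$ and $\id_M\otimes x$ induce multiplication by $x$ on $\pi_*(M)$.

For a prime ideal $\fp\subset\pi_0(R)$ with residue field $\kappa(\fp)$ we put $M(\fp)=\kappa(\fp)\otimes_RM$.

\begin{lem}\label{lem:fibers}
Let $R$ be a noetherian connective $\sE_2$-ring.
An almost perfect $R$-module $M$ is perfect if and only if there is an integer $b$ such that $M(\fm)$ is $b$-truncated for every maximal ideal $\fm\subset\pi_0(R)$.
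\end{lem}

\begin{proof}
The condition is clearly necessary.
Conversely, $\pi_0(R)\otimes_RM$ is represented by a bounded below complex of finite free $\pi_0(R)$-modules.
After localization at $\fm$ this is homotopy equivalent to a minimal complex, whose $i$-th term has rank $\dim\pi_iM(\fm)$.
Hence $\pi_0(R)\otimes_RM$ has tor-amplitude $\le b$ over $\pi_0(R)$.
As every discrete right $R$-module is a $\pi_0(R)$-module, $M$ has tor-amplitude $\le b$ over $R$.
\end{proof}

\ssec{Locality of regularity}

The goal of this subsection is the theorem below.
Under the assumption that the graded ring $\pi_*(R)$ is noetherian, the equivalence of (i) and (ii) is \cite[Prop.~2.1.11]{S}.

\begin{thm}\label{thm:local}
For a noetherian connective $\sE_2$-ring $R$, the following are equivalent:
\begin{thmlist}
\item $R$ is regular.
\item $R_\fm$ is regular for every maximal ideal $\fm\subset\pi_0(R)$.
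\item $\kappa(\fm)$ is a perfect $R_\fm$-module for every maximal ideal $\fm\subset\pi_0(R)$.
\end{thmlist}
\end{thm}

We do not assume that $\pi_0(R)$ has finite Krull dimension.
The proof takes three lemmas.
The first says that a regular local ring satisfies a Gorenstein condition of the kind studied by Dwyer, Greenlees and Iyengar \cite{DGI}.
Implications of this type are familiar, and we include the argument in order to cover $\sE_2$-rings.

\begin{lem}\label{lem:gorenstein}
Let $R$ be a noetherian connective $\sE_2$-ring such that $\pi_0(R)$ is local, and assume that the residue field $\kappa$ is a perfect $R$-module.
Then $\kappa^\vee\simeq\Sigma^{-a}\kappa$ for some integer $a$, and $\kappa\otimes_RM$ is $a$-truncated for every discrete $R$-module $M$.
In particular, $R$ is regular.
\end{lem}

\begin{proof}
Let $f\colon R\to\kappa$ be the canonical map.
The functor $f_*$ preserves colimits, so it has a right adjoint $f^!$.
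By \eqref{eq:dual} and \eqref{eq:proj} we have, naturally in $U\in\Mod_R$,
\[
\Hom(U,\kappa^\vee)\cong\Hom(U\otimes\kappa,R)\cong\Hom(f_*f^*U,R)\cong\Hom(U,f_*f^!R).
\]
Thus $\kappa^\vee\simeq f_*f^!R$ is a direct sum of shifts of $\kappa$.
On the other hand, $f^*(\kappa^\vee)$ is the dual of the nonzero perfect $\kappa$-module $f^*\kappa$, so the two have the same finite and nonzero total dimension.
Therefore the direct sum has exactly one term, say $\Sigma^{-a}\kappa$.
For discrete $M$ and $i>a$ we get
\[
\pi_i(f^*M)\cong\Hom(\Sigma^iR,\kappa\otimes M)\cong\Hom(\Sigma^i\kappa^\vee,M)\cong\Hom(\Sigma^{i-a}\kappa,M)=0.
\]
Regularity now follows from Lemma~\ref{lem:fibers}.
\end{proof}

Whenever $R_\fp$ is regular, we write $a(\fp)$ for the integer attached to it by Lemma~\ref{lem:gorenstein}.

\begin{lem}\label{lem:dimension}
Let $R$ be a noetherian connective $\sE_2$-ring and let $\fp\subset\fq$ be prime ideals of $\pi_0(R)$.
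If $R_\fq$ is regular, then so is $R_\fp$, and
\[
a(\fq)=a(\fp)+\dim(\pi_0(R)/\fp)_\fq.
\]
\end{lem}

\begin{proof}
We may assume $R=R_\fq$.
The $R$-module $B=\pi_0(R)/\fp$ is perfect, so $B_\fp=\kappa(\fp)$ is perfect over $R_\fp$, and $R_\fp$ is regular by Lemma~\ref{lem:gorenstein}.

Using a chain of primes of maximal length between $\fp$ and $\fq$, we reduce the formula to the case $\dim B=1$.
Choose $x\in\fq\setminus\fp$.
The module $B/x$ is an iterated extension of finitely many copies of $\kappa(\fq)$, so the homotopy of $(B/x)^\vee$ is concentrated in degree $-a(\fq)$.
Dualizing the exact triangle $B\to B\to B/x$ gives exact sequences
\[
\pi_j(B^\vee)\xrightarrow{\ x\ }\pi_j(B^\vee)\longrightarrow\pi_{j-1}((B/x)^\vee).
\]
The first map is indeed multiplication by $x$, since the dual of $x\otimes\id_B$ is $\id_{B^\vee}\otimes x$.
The groups $\pi_j(B^\vee)$ are finitely generated over $\pi_0(R)$, so by Nakayama's lemma they vanish for $j\ne1-a(\fq)$.
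Localization is monoidal, so $(B^\vee)_\fp\simeq\Sigma^{-a(\fp)}\kappa(\fp)$.
Hence $-a(\fp)=1-a(\fq)$.
\end{proof}

The last lemma uses Roberts' New Intersection Theorem \cite{Rob}: if $0\to E_s\to\dots\to E_0\to0$ is a complex of finite free modules over a noetherian local ring $C$ whose homology is nonzero and of finite length, then $s\ge\dim C$.

\begin{lem}\label{lem:generic}
Let $R$ be a noetherian connective $\sE_2$-ring whose localizations at all primes are regular.
Let $\fp\subset\pi_0(R)$ be a prime ideal and $B=\pi_0(R)/\fp$.
Then there is a nonempty open subset $U\subset\Spec B$ such that $B(\fq)$ is $a(\fp)$-truncated for all $\fq\in U$.
\end{lem}

\begin{proof}
Put $a=a(\fp)$.
Represent the extension of scalars $B\otimes_RB$ by a complex $F$ of finite free $B$-modules in non-negative degrees.
Then $F\otimes_B\kappa(\fq)$ represents $B(\fq)$ for each $\fq\in\Spec B$.
By semicontinuity of the ranks of the differentials, the set
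\[
U=\{\fq\in\Spec B\mid\pi_{a+1}B(\fq)=0\}
\]
is open.
It contains the generic point by Lemma~\ref{lem:gorenstein}.

Suppose that $B(\fq)$ is not $a$-truncated for some $\fq\in U$, and choose $\fq$ minimal with this property.
Let $F'$ be a minimal complex of finite free $B_\fq$-modules homotopy equivalent to $F_\fq$.
We have $F'_{a+1}=0$, so $F'$ is the direct sum of the complexes $F'_{\le a}$ and $E=F'_{\ge a+2}$.
The complex $E$ is nonzero and minimal, hence not exact.

Any prime $\fq'\subsetneq\fq$ of $B$ lies in $U$, so $B(\fq')$ is $a$-truncated.
Its direct summand $E\otimes_{B_\fq}\kappa(\fq')$ is therefore exact, and so is $E_{\fq'}$.
Thus the homology groups of $E$ have finite length.
But Lemmas~\ref{lem:gorenstein} and~\ref{lem:dimension} show that $F'_i=0$ for $i>a(\fq)=a+\dim B_\fq$.
So $E$ is concentrated in degrees $a+2,\dots,a+\dim B_\fq$, which contradicts the New Intersection Theorem.
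\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $R$ is regular, then $\kappa(\fm)$ is perfect over $R$ and hence over $R_\fm$.
So (i) implies (iii), and (iii) implies (ii) by Lemma~\ref{lem:gorenstein}.

Assume (ii).
By Lemma~\ref{lem:dimension} the localizations of $R$ at all primes are regular.
A discrete coherent module has a finite filtration with subquotients of the form $\pi_0(R)/\fp$, so it suffices to prove that these are perfect.
If not, choose $\fp$ maximal such that $B=\pi_0(R)/\fp$ is not perfect.
Lemma~\ref{lem:generic} gives $x\in\pi_0(R)\setminus\fp$ such that $B(\fm)$ is $a(\fp)$-truncated for all maximal ideals $\fm$ not containing $x$; note that $B(\fm)=0$ if $\fm\not\supset\fp$.

By the choice of $\fp$, the module $B/x$ is perfect.
So there is an integer $b$ such that $(B/x)(\fm)$ is $b$-truncated for all $\fm$.
If $x\in\fm$, then $x\otimes\id_B$ becomes zero after extension of scalars to $\kappa(\fm)$.
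In this case $B(\fm)$ is a direct summand of $(B/x)(\fm)$, and is therefore $b$-truncated.
By Lemma~\ref{lem:fibers} the module $B$ is perfect, a contradiction.
\end{proof}

\ssec{A noncommutative counterexample}

An $\sE_1$-ring $R$ is \emph{quasi-commutative} if $\pi_0(R)$ is central in $\pi_*(R)$.
This is the setting of \cite[Prop.~2.1.11]{S}, and in it Theorem~\ref{thm:local} is false.

\begin{constr}\label{constr:E1}
Let $V=\bigoplus_\ell\Sigma^\ell\bZ/\ell\in\Mod_\bZ$, where $\ell$ runs over the prime numbers.
Let $R=\bigoplus_{n\ge0}V^{\otimes n}$ be the free $\sE_1$-$\bZ$-algebra on $V$.
\end{constr}

\begin{prop}\label{prop:E1}
The $\sE_1$-ring $R$ of Construction~\ref{constr:E1} is connective, noetherian and quasi-commutative.
Its localizations at maximal ideals are regular, but $R$ is not.
\end{prop}

\begin{proof}
The module $V^{\otimes n}$ is $2n$-connective and has finitely generated homotopy groups.
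In particular $\pi_0(R)=\bZ$, and the first assertion follows.
There is an exact triangle of left $R$-modules
\[
R\otimes_\bZ V\to R\to\bZ.
\]
As $V_{(\ell)}=\Sigma^\ell\bZ/\ell$ is perfect over $\bZ_{(\ell)}$, the module $\bZ_{(\ell)}$ is perfect over $R_{(\ell)}$.
The same then holds for all finitely generated $\bZ_{(\ell)}$-modules, so $R_{(\ell)}$ is regular.
However, $\bZ\otimes_R\bZ$ is the cofiber of a map $V\to\bZ$ and is therefore unbounded.
So $\bZ$ is not perfect over $R$.
\end{proof}

\ssec{Regular spectral stacks}

As in \cite[\S2.4]{S}, a (connective) \emph{spectral stack} is an fpqc sheaf $X$ that admits an \emph{atlas}, that is, an affine faithfully flat morphism $p\colon\Spec R\to X$ with $R$ a connective $\sE_\infty$-ring.
The atlas is \emph{noetherian} if $R$ is, and \emph{smooth} if it is smooth on classical truncations.

The $\infty$-category $\Qcoh(X)$ has a left complete t-structure compatible with filtered colimits, and its heart consists of the discrete $\pi_0(R)$-modules with descent data.
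The functor $p^*$ is conservative.
Both $p^*$ and $p_*$ are t-exact and preserve colimits, and $p_*$ commutes with base change.
See \cite[\S9.1]{SAG} for these facts.

An object $M$ is \emph{perfect} if $p^*M$ is perfect, or equivalently, if $M$ is dualizable.
Such objects form a subcategory $\Perf(X)$.
For noetherian $R$, we call $M$ \emph{coherent} if $p^*M$ is coherent.
By flat descent this does not depend on the noetherian atlas.
Since $p_*$ preserves colimits, compact objects of $\Qcoh(X)$ are perfect.
If $\sO_X$ is compact, then conversely perfect objects are compact, by dualizability.

\begin{defn}
(i) Following \cite[Def.~2.4.2]{S}, we call $X$ \emph{regular} if it has a smooth atlas $\Spec R\to X$ with $R$ regular, and \emph{homologically regular} if the compact objects of $\Qcoh(X)$ are closed under truncations.

\noindent(ii) For an atlas $\Spec R\to X$ and a prime $\fp\subset\pi_0(R)$, the fiber $\Spec\kappa(\fp)\times_X\Spec R$ is the spectrum of a discrete ring, being affine and flat over a field.
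We say that the atlas has \emph{regular fibers} if, over each of these rings, every finitely presented module has finite flat dimension.
\end{defn}

\begin{exam}\label{exam:fibers}
A smooth atlas has regular fibers.
So does the atlas $\Spec R\to[\Spec R/G]$ when $G$ is a geometrically reduced affine group scheme over a field, not necessarily of finite type.
Indeed, the fibers are the groups $G_{\kappa(\fp)}$.
The ring of functions on such a group is the filtered union of its finitely generated Hopf subalgebras, these are smooth, and it is flat over each of them \cite[\S\S3.3, 11.6, 14.1]{Wat}.
Any finitely presented module is extended from one of these subalgebras, so it has a finite projective resolution.
\end{exam}

We can now state the main result of this section.

\begin{thm}\label{thm:stacks}
Let $X$ be a spectral stack, and let $p\colon\Spec R\to X$ be a noetherian atlas with regular fibers, for example a smooth noetherian atlas.
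\begin{thmlist}
\item $R$ is regular if and only if every coherent sheaf on $X$ is perfect.
\item If $R$ is regular and $\sO_X$ is compact, then $X$ is homologically regular.
\item If $X$ is homologically regular and $\Qcoh(X)$ is compactly generated, then $R$ is regular and $\sO_X$ is compact.
\end{thmlist}
\end{thm}

\begin{cor}\label{cor:quotient}
Let $G$ be an affine group scheme over a field $k$, acting on a noetherian connective $\sE_\infty$-$k$-algebra $R$, and let $X=[\Spec R/G]$.
\begin{thmlist}
\item If $G$ is geometrically reduced, then $\Perf(X)$ is closed under truncations if and only if $R$ is regular.
\item If $G$ is of finite type, then $\Perf(X)$ is closed under truncations if and only if $X$ is regular.
\item If $G$ is linearly reductive, or if $G$ is of finite type and $k$ has characteristic zero, then $\Perf(X)$ is closed under truncations if and only if $X$ is homologically regular.
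\end{thmlist}
\end{cor}

The proof of \cite[Thm.~2.4.4]{S} tests regularity on the closure of an orbit, and that of \cite[Prop.~1.3]{DLMP} uses residual gerbes.
We follow the same idea.
The next lemma replaces the smoothness of orbits, and needs no finite type assumption.

\begin{lem}\label{lem:orbit}
In the situation of Theorem~\ref{thm:stacks}, let $\fm\subset\pi_0(R)$ be a maximal ideal with residue field $\kappa$.
Let $\sJ$ be the kernel of the map $\pi_0(\sO_X)\to p_*\kappa$ adjoint to $\pi_0(R)\to\kappa$, and let $J=p^*\sJ$.
Then $J\subset\fm$, and $B=(\pi_0(R)/J)_\fm$ is a regular local ring.
\end{lem}

\begin{proof}
All modules and sheaves in this proof are discrete.
By base change, $F=p^*p_*\kappa$ is the ring of functions on $\Spec\kappa\times_X\Spec R$, and $J$ is the kernel of $\pi_0(R)\to F$.
The composite of this map with the counit $e\colon F\to\kappa$ is the residue map, so $J\subset\fm$.

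We claim that $(p^*M)_\fm$ is flat over $B$ for every quasi-coherent sheaf $M$ annihilated by $\sJ$.
First let $M$ be coherent, and put $N=p^*M$ and $r=\dim_\kappa N/\fm N$.
We may assume $r>0$.
Fitting ideals commute with base change, so $\Fit_{r-1}(N)=p^*\sJ'$ for an ideal sheaf $\sJ'\subset\pi_0(\sO_X)$.
The localization of $\Fit_{r-1}(N)$ at $\fm$ is generated by the entries of a presentation matrix of $N_\fm$ on $r$ generators.
These entries lie in $\fm$, so $p^*\sJ'\to\kappa$ is zero.
By adjunction $\sJ'\subset\sJ$.
Hence the entries lie in $J_\fm$, and $N_\fm\cong B^{\oplus r}$.

For general $M$, write $p^*M$ as the filtered union of its finitely generated submodules $N_i$.
Then $M$ is the filtered union of the preimages $M_i$ of $p_*N_i$ under $M\to p_*p^*M$.
By adjunction $p^*M_i\subset N_i$, so each $M_i$ is coherent.
The claim follows.

Taking $M=p_*\kappa$, we find that $F_\fm$ is flat over $B$.
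Hence the local ring $F'$ of $F$ at $\ker(e)$ is faithfully flat over $B$.
The $F$-module $F/\fm F$ is finitely presented, so it has finite flat dimension.
Therefore
\[
\Tor^B_i(\kappa,\kappa)\otimes_BF'\cong\Tor_i^{F'}(F'/\fm F',F'/\fm F')=0
\]
for large $i$.
So $B$ is regular by the Auslander--Buchsbaum--Serre theorem.
\end{proof}

\begin{lem}\label{lem:enough}
Let $X$ be a spectral stack with a noetherian atlas, and let $\sT\subset\Perf(X)$ be a full stable subcategory closed under truncations.
Suppose that every discrete coherent sheaf is a quotient of $\pi_0(P)$ for some $P\in\sT$.
Then $\sT$ contains all coherent sheaves.
\end{lem}

\begin{proof}
The sheaves $\pi_0(P)$ for $P\in\sT$ are coherent and belong to $\sT$.
Applying the assumption twice, we write any discrete coherent sheaf $M$ as the cokernel of a map $g$ between discrete objects of $\sT$.
Then $M\simeq\pi_0\Cofib(g)$ belongs to $\sT$.
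Every coherent sheaf is a finite iterated extension of shifts of discrete ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stacks}]
(i) If $R$ is regular, then coherent sheaves are perfect by definition.
Conversely, let $\fm\subset\pi_0(R)$ be a maximal ideal, and use the notation of Lemma~\ref{lem:orbit}.
The coherent sheaf $\pi_0(\sO_X)/\sJ$ is perfect, so $B$ is a perfect $R_\fm$-module.
Since $B$ is regular, $\kappa$ is perfect over $B$, and hence over $R_\fm$.
By Theorem~\ref{thm:local}, $R$ is regular.

(ii) Here the compact objects are the perfect ones.
If $P$ is perfect, then $\tau_{\le n}P$ is coherent and therefore perfect.

(iii) A discrete coherent sheaf $M$ is a filtered colimit of compact objects $P_i$.
Then $M$ is also the colimit of the $\pi_0(P_i)$, and one of these surjects onto $M$ because $p^*M$ is finitely generated.
By Lemma~\ref{lem:enough}, all coherent sheaves are compact.
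In particular they are perfect, so $R$ is regular by (i).

We have just seen that $A=\pi_0(\sO_X)$ is compact.
Suppose that for infinitely many $n\ge0$ there is a discrete sheaf $M_n$ with $\Hom(\sO_X,\Sigma^nM_n)\ne0$.
As $\Sigma^nM_n$ is an $A$-module, every map $\sO_X\to\Sigma^nM_n$ factors through $A$, so $\Hom(A,\Sigma^nM_n)\ne0$.
By left completeness,
\[
\bigoplus_n\Sigma^nM_n\simeq\varprojlim_N\bigoplus_{n\le N}\Sigma^nM_n\simeq\prod_n\Sigma^nM_n.
\]
We obtain a map from $A$ to a direct sum with infinitely many nonzero components, which is impossible.

Hence there is an integer $c$ such that discrete sheaves have no cohomology in degrees $>c$.
By passing to Postnikov towers, we see that $\Gamma(X,-)$ sends connective objects to $(-c-1)$-connective spectra.
So $\pi_0\Gamma(X,M)\cong\pi_0\Gamma(X,\tau_{\le c+2}M)$ for all $M$.
On $(c+2)$-truncated objects $\Gamma(X,-)$ commutes with direct sums, since the \v{C}ech nerve of $p$ computes it as the totalization of a cosimplicial $(c+2)$-truncated spectrum.
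Thus $\sO_X$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
Let $f\colon X\to BG$ be the canonical affine morphism.
A discrete coherent sheaf $M$ on $X$ is a finitely generated $G$-equivariant $\pi_0(R)$-module.
A finite set of generators lies in a finite-dimensional subrepresentation $V$, so $M$ is a quotient of $\pi_0(f^*V)$, and $f^*V$ is perfect.
By Lemma~\ref{lem:enough}, $\Perf(X)$ is closed under truncations if and only if all coherent sheaves are perfect.
Now (i) follows from Theorem~\ref{thm:stacks}(i) and Example~\ref{exam:fibers}.

The same argument gives (ii), once we know that $X$ has a smooth noetherian atlas.
Embed $G$ into some $\GL_n$ and put $Y=[(\GL_n\times_k\Spec R)/G]$.
This is a $\GL_n$-torsor over $X$.
It is affine over the finite type scheme $\GL_n/G$, so it is a quasi-compact spectral scheme.
It is noetherian, because $\GL_n\times_k\Spec R$ is noetherian and faithfully flat over it.
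A finite affine open cover of $Y$ gives the required atlas.

In (iii), the object $\sO_{BG}$ is compact.
For linearly reductive $G$ this holds because taking invariants is exact, and in characteristic zero it is part of \cite[Thm.~B]{HR}.
As $f$ is affine, $\sO_X=f^*\sO_{BG}$ is compact, so compact and perfect objects coincide.
\end{proof}

\begin{rem}
Reducedness cannot be omitted from Corollary~\ref{cor:quotient}(i).
If $G$ is any non-smooth affine group of finite type, such as $\mu_p$ in characteristic $p$, acting on itself by translation, then $X=\Spec k$ while $R$ is not regular.

Compact generation cannot be omitted from Theorem~\ref{thm:stacks}(iii).
In positive characteristic, $\Qcoh(B\bG_a)$ has no nonzero compact objects \cite[Prop.~3.1]{HNR}.
Neither does $\Qcoh(X)$ for $X=B\bG_a\times_k\Spec k[t]/(t^2)$, since restriction to $B\bG_a$ is conservative and preserves compact objects.
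So $X$ is homologically regular, although its smooth atlas $\Spec k[t]/(t^2)$ is not regular.
\end{rem}

\section{Weight structures}

In this section we determine when an adjacent t-structure forces the weight-heart to be discrete.
The arguments do not use Theorems~\ref{thm:local} and~\ref{thm:stacks}.

\ssec{Definitions and basic properties}

\sssec{}\label{sss:weights}
A \emph{weight structure} $w$ on a stable $\infty$-category $\sC$ is a pair of retract-closed full subcategories $\sC_{w\ge0}$ and $\sC_{w\le0}$ with the following properties, where $\sC_{w\ge n}=\Sigma^n\sC_{w\ge0}$ and $\sC_{w\le n}=\Sigma^n\sC_{w\le0}$.
There are inclusions $\sC_{w\ge1}\subset\sC_{w\ge0}$ and $\sC_{w\le-1}\subset\sC_{w\le0}$, we have $\Hom(\sC_{w\le0},\sC_{w\ge1})=0$, and every $X$ fits in an exact triangle $X'\to X\to X''$ with $X'\in\sC_{w\le0}$ and $X''\in\sC_{w\ge1}$.
We put $\sC_{[m,n]}=\sC_{w\ge m}\cap\sC_{w\le n}$.
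The \emph{heart} is $\hw=\sC_{[0,0]}$, and $w$ is \emph{bounded} if every object lies in some $\sC_{[m,n]}$.

We use two standard facts due to Bondarko \cite[\S\S1.3, 1.5]{Bon}.
First, $\sC_{w\le0}$ is the left orthogonal of $\sC_{w\ge1}$, and $\sC_{w\ge0}$ is the right orthogonal of $\sC_{w\le-1}$.
Second, the objects of $\sC_{[m,n]}$ are the finite iterated extensions of objects $\Sigma^jP$ with $P\in\hw$ and $m\le j\le n$.

\sssec{}
A t-structure is \emph{adjacent} to $w$ if $\sC_{t\ge0}=\sC_{w\ge0}$.
If $\sC$ is monoidal, then $w$ is \emph{compatible} with the monoidal structure if $\un\in\hw$ and both $\sC_{w\ge0}$ and $\sC_{w\le0}$ are closed under tensor products.
For bounded $w$, it is equivalent to ask that $\hw$ contain $\un$ and be closed under tensor products.
We call $\hw$ \emph{discrete} if its mapping spaces are discrete.

For a connective $\sE_1$-ring $R$, the category $\Mod_R^\perf$ has a bounded weight structure whose heart consists of the finitely generated projective modules, and whose non-negative part consists of the connective perfect modules.
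If $R$ is regular, the canonical t-structure restricts to an adjacent one \cite[Exs.~3.1.6, 3.3.4]{S}.

\begin{conj}[Sosnilo {\cite[Conj.~3.3.6]{S}}]\label{conj}
Let $w$ be a compatible bounded weight structure on an idempotent complete symmetric monoidal stable $\infty$-category.
If $w$ has an adjacent t-structure and, for some $N$, all mapping spaces of $\hw$ are $N$-truncated, then $\hw$ is discrete.
\end{conj}

\ssec{Discreteness in the rigid case}

\begin{defn}
Let $\sC$ be a monoidal stable $\infty$-category with a compatible weight structure.
A \emph{truncation of the unit} is an exact triangle
\[
I\xrightarrow{\ i\ }\un\xrightarrow{\ q\ }A
\]
in $\sC$ with $I\in\sC_{w\ge1}$ and $\Hom(\sC_{w\ge1},A)=0$.
\end{defn}

An adjacent t-structure provides one, namely $\tau_{\ge1}\un\to\un\to\tau_{\le0}\un$.

\begin{thm}\label{thm:rigid}
Let $\sC$ be a rigid monoidal stable $\infty$-category with a compatible bounded weight structure.
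Assume that there is a truncation of the unit $I\to\un\to A$, and choose $d\ge1$ with $I\in\sC_{w\le d}$.
The following are equivalent:
\begin{thmlist}
\item $\hw$ is discrete.
\item For some $N$, all mapping spaces of $\hw$ are $N$-truncated.
\item For some $n\ge0$, we have $\pi_j\Maps(P,\un)=0$ for all $P\in\hw$ and all $j$ with $n<j\le n+d$.
\end{thmlist}
In particular, Conjecture~\ref{conj} holds for rigid categories.
\end{thm}

In the symmetric case the idea is simple.
The dimensions of $I$ and $A$ add up to $1$, and a homotopy class of the unit just below a gap acts by zero on both $I$ and $A$, so it annihilates both dimensions.
Without symmetry there are no dimensions, and we use the following lemma instead.
The square in its proof is the one from which May derives the additivity of traces \cite{May}.

\begin{lem}\label{lem:split}
Let $X\xrightarrow{i}\un\xrightarrow{q}Y$ and $X'\xrightarrow{i'}\un\xrightarrow{q'}Y'$ be exact triangles in a monoidal stable $\infty$-category.
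If $i\otimes i'\colon X\otimes X'\to\un$ and $q\otimes q'\colon\un\to Y\otimes Y'$ are null-homotopic, then $\un$ is a retract of $(X\otimes Y')\oplus(Y\otimes X')$.
\end{lem}

\begin{proof}
Tensoring the arrows $i$ and $i'$ gives a commutative square with vertices $X\otimes X'$, $X$, $X'$ and $\un$.
Let $V$ be the pushout of $X\leftarrow X\otimes X'\to X'$, so that $i\otimes i'$ factors as
\[
X\otimes X'\xrightarrow{\ u\ }V\xrightarrow{\ v\ }\un.
\]
Since the tensor product is exact in each variable, there are exact triangles
\[
X\otimes X'\xrightarrow{\ u\ }V\xrightarrow{\ c\ }(X\otimes Y')\oplus(Y\otimes X'),
\qquad
V\xrightarrow{\ v\ }\un\xrightarrow{\ q\otimes q'\ }Y\otimes Y'.
\]
As $q\otimes q'\simeq0$, the map $v$ has a section $s$.
As $vu\simeq0$, we can write $v\simeq bc$ for some map $b$.
Then $b\circ(cs)\simeq\id_\un$.
\end{proof}

\begin{lem}\label{lem:dualweights}
Let $\sC$ be a rigid monoidal stable $\infty$-category with a compatible weight structure.
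Then both $X\mapsto X^\vee$ and $X\mapsto{}^\vee X$ exchange $\sC_{w\ge0}$ and $\sC_{w\le0}$.
\end{lem}

\begin{proof}
For $X\in\sC_{w\ge0}$ and $V\in\sC_{w\ge1}$, the isomorphisms \eqref{eq:dual} give
\[
\Hom(X^\vee,V)\cong\Hom(\un,X\otimes V)=0,\qquad\Hom({}^\vee X,V)\cong\Hom(\un,V\otimes X)=0.
\]
For $X\in\sC_{w\le0}$ and $U\in\sC_{w\le-1}$ they give
\[
\Hom(U,X^\vee)\cong\Hom(U\otimes X,\un)=0,\qquad\Hom(U,{}^\vee X)\cong\Hom(X\otimes U,\un)=0.
\]
We conclude by the description of the two classes as orthogonals in~\ref{sss:weights}.
\end{proof}

\begin{lem}\label{lem:retract}
In the situation of Theorem~\ref{thm:rigid}, the unit is a retract of $(I\otimes I^\vee)\oplus(A\otimes A^\vee)$.
Consequently, a map $y\colon T\to\un$ is null-homotopic as soon as $y\otimes\id_I$ and $y\otimes\id_A$ are.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:split} to the triangle $I\xrightarrow{i}\un\xrightarrow{q}A$ and its dual $A^\vee\xrightarrow{q^\vee}\un\xrightarrow{i^\vee}I^\vee$.
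Under the isomorphism $\Hom(\un,A\otimes I^\vee)\cong\Hom(I,A)$, the map $q\otimes i^\vee$ corresponds to $qi=0$.
The map $i\otimes q^\vee$ lies in the group
\[
\Hom(I\otimes A^\vee,\un)\cong\Hom(I,A^{\vee\vee})\cong\Hom({}^{\vee\vee}I,A).
\]
This group vanishes, because ${}^{\vee\vee}I\in\sC_{w\ge1}$ by Lemma~\ref{lem:dualweights}.
This proves the first assertion.

For the second, observe that the objects $Z$ with $y\otimes\id_Z\simeq0$ are closed under finite direct sums, retracts, and tensoring on the right with arbitrary objects.
If they include $I$ and $A$, they include $\un$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Clearly (i) implies (ii) and (ii) implies (iii).
Assume (iii), and take the smallest $n\ge0$ for which it holds.
For $P\in\hw$ and $j\ge1$, the groups $\Hom(\Sigma^jP,A)$ and $\Hom(\Sigma^{j+1}P,A)$ vanish, so $\Hom(\Sigma^jP,I)\cong\Hom(\Sigma^jP,\un)$.
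By~\ref{sss:weights} we obtain
\begin{equation}\label{eq:gap}
\Hom(Z,\un)=0=\Hom(Z,I)\qquad\text{for all }Z\in\sC_{[n+1,n+d]}.
\end{equation}

Suppose that $n\ge1$, and let $y\colon\Sigma^nP\to\un$ be a map with $P\in\hw$.
Since $I\in\sC_{[1,d]}$, the object $\Sigma^nP\otimes I$ lies in $\sC_{[n+1,n+d]}$.
So $y\otimes\id_I\simeq0$ by \eqref{eq:gap}.
The object $A$ is an extension of $\Sigma I$ by $\un$, so it lies in $\sC_{w\ge0}$.
Hence $\Sigma^nP\otimes A\in\sC_{w\ge1}$, and $y\otimes\id_A\simeq0$.
Lemma~\ref{lem:retract} gives $y\simeq0$.
Thus (iii) also holds for $n-1$, contrary to the choice of $n$.

Therefore $n=0$.
Now \eqref{eq:gap} shows that $i\colon I\to\un$ is null-homotopic.
So $\un$ is a retract of $A$, and $\Hom(\sC_{w\ge1},\un)=0$.
For $P,Q\in\hw$ we have $Q^\vee\otimes P\in\hw$ by Lemma~\ref{lem:dualweights}, whence
\[
\pi_j\Maps(P,Q)\cong\Hom(\Sigma^j(Q^\vee\otimes P),\un)=0
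\]
for all $j\ge1$.
\end{proof}

\ssec{Bounded ring spectra and stacks}

The first corollary extends the theorem of J{\o}rgensen and Lurie in two directions: the ring need not be noetherian, and it need not be bounded.

\begin{cor}\label{cor:rings}
Let $R$ be a connective $\sE_2$-ring such that $\pi_0(R)$ is a perfect $R$-module, and choose $d\ge1$ such that $\tau_{\ge1}R\in(\Mod_R^\perf)_{w\le d}$.
If $\pi_j(R)=0$ for $d$ consecutive positive values of $j$, then $R$ is discrete.
In particular, if $R$ is bounded, then it is discrete.
\end{cor}

\begin{proof}
The monoidal category $\Mod_R^\perf$ is rigid by~\ref{sss:E2}, and its weight structure is compatible.
Apply Theorem~\ref{thm:rigid} to the triangle $\tau_{\ge1}R\to R\to\pi_0(R)$.
\end{proof}

\begin{exam}
Let $R=\bQ[u]$ with $u$ in even degree $d\ge2$.
Then $\tau_{\ge1}R\simeq\Sigma^dR$ has weight $d$, and $\pi_j(R)=0$ for $0<j<d$.
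So $d-1$ consecutive degrees do not suffice in Theorem~\ref{thm:rigid} or in Corollary~\ref{cor:rings}.
\end{exam}

The second corollary strengthens \cite[Cor.~2.4.5]{S}.
Its assumption on $\pi_0(\sO_X)$ holds if $X$ is regular, and also if $X$ is homologically regular and $\sO_X$ is compact.
No condition is imposed on the atlas.

\begin{cor}\label{cor:onepoint}
Let $X$ be a connected spectral stack with an atlas $\Spec R\to X$, and assume that $\pi_0(\sO_X)$ is perfect.
If $R_\fp$ is bounded for one prime ideal $\fp\subset\pi_0(R)$, then $R$ is discrete.
\end{cor}

\begin{proof}
The $R$-module $A=\pi_0(R)$ is perfect.
The Euler characteristic $\chi(\fq)$ of $A(\fq)$ is a locally constant function on $\Spec\pi_0(R)$.
As $A$ is pulled back from $X$, the two pullbacks of $\chi$ to $\Spec R\times_X\Spec R$ agree.
So the level sets of $\chi$ descend to open and closed substacks of $X$, and $\chi$ is constant.
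By Corollary~\ref{cor:rings} the ring $R_\fp$ is discrete.
Hence $A_\fp\simeq R_\fp$ and $\chi=1$.

Let $\delta\in\pi_0(R)$ be the categorical dimension of $A$, that is, the composite
\[
R\to A\otimes A^\vee\simeq A^\vee\otimes A\to R.
\]
Its image in each residue field $\kappa(\fq)$ is $\chi(\fq)=1$.
So $\delta$ is a unit, and $R$ is a retract of $A\otimes A^\vee$.
For $j>0$ and any $y\colon\Sigma^jR\to R$, the map $y\otimes\id_A\colon\Sigma^jA\to A$ is null-homotopic, because $A$ is discrete.
As in Lemma~\ref{lem:retract}, it follows that $y\simeq0$.
\end{proof}

\ssec{A non-rigid counterexample}

We finish by showing that symmetry cannot take the place of rigidity in Theorem~\ref{thm:rigid}.
The example is a graded form of the Auslander algebra of the dual numbers.

\begin{constr}\label{constr:counter}
Fix a field $k$ and an integer $n\ge1$.
Let $\Lambda=k[\varepsilon]/(\varepsilon^2)$ be the graded commutative algebra with $\varepsilon$ in degree $n$.
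Graded $\Lambda$-modules, with the underived tensor product and homogeneous maps of all degrees, form a symmetric monoidal category enriched in graded vector spaces.
Let $\sA$ be its full subcategory on the modules $\Lambda$ and $k=\Lambda/\varepsilon$.
It contains the unit and is closed under tensor products, as $k\otimes_\Lambda k\cong k$.
Its graded morphism spaces are
\[
\sA(\Lambda,\Lambda)=k\oplus k\varepsilon,\qquad
\sA(k,\Lambda)=k\varepsilon,\qquad
\sA(\Lambda,k)=k,\qquad
\sA(k,k)=k.
\]
Regard $\sA$ as a symmetric monoidal dg-category with zero differential.
Day convolution makes the derived $\infty$-category of right dg-$\sA$-modules symmetric monoidal, compatibly with colimits.
The representable modules $h_M=\sA(-,M)$ satisfy $h_M\otimes h_N\simeq h_{M\otimes_\Lambda N}$, and $\un=h_\Lambda$.
Let $\sC$ be the thick subcategory generated by $h_\Lambda$ and $h_k$.
It is an idempotent complete symmetric monoidal stable $\infty$-category.
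\end{constr}

\begin{thm}\label{thm:counter}
The category $\sC$ of Construction~\ref{constr:counter} has a compatible bounded weight structure with an adjacent t-structure.
All mapping spaces of $\hw$ are $n$-truncated, and $\pi_n\Maps(\un,\un)\ne0$.
In particular, Conjecture~\ref{conj} is false.
\end{thm}

\begin{proof}
The category $\sC$ is that of perfect right modules over the five-dimensional graded algebra $E=\End_\Lambda(\Lambda\oplus k)$, which is concentrated in degrees $0$ and $n$.
It therefore has a bounded weight structure whose heart consists of the retracts of finite sums of copies of $h_\Lambda$ and $h_k$.
The heart contains $\un$ and is closed under tensor products, so the weight structure is compatible.
The group $\pi_j\Maps(h_M,h_N)$ is the degree $j$ part of $\sA(M,N)$, which gives the assertions about mapping spaces.

To obtain the adjacent t-structure, it is enough to show that coherent right $E$-modules are perfect.
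The finite-dimensional algebra $\pi_0(E)$ has two simple modules $S_\Lambda$ and $S_k$.
Here $S_M$ is the $\sA$-module whose value is $k$ on $M$ and $0$ on the other object.
There are short exact sequences of graded $\sA$-modules
\[
0\to\Sigma^nh_k\to h_\Lambda\to S_\Lambda\to0,
\qquad
0\to S_\Lambda\to h_k\to S_k\to0.
\]
In the first, the injection is induced by $\varepsilon\in\sA(k,\Lambda)$, and its image is $k\varepsilon$ on both objects.
In the second, $S_\Lambda$ is spanned by the projection $\Lambda\to k$; this is a submodule because the projection kills $\varepsilon$.
The first sequence shows that $S_\Lambda$ is perfect, and the second then shows that $S_k$ is perfect.
Every coherent module is a finite iterated extension of shifts of these two, so it is perfect as well.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BL}
C.~Barwick and T.~Lawson.
\newblock Regularity of structured ring spectra and localization in K-theory.
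\newblock arXiv:1402.6038.

\bibitem{BM}
H.~Bass and M.~P. Murthy.
\newblock Grothendieck groups and Picard groups of abelian group rings.
\newblock {\em Ann. of Math. (2)}, 86:16--73, 1967.

\bibitem{Bon}
M.~V. Bondarko.
\newblock Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general).
\newblock {\em J. K-Theory}, 6:387--504, 2010.

\bibitem{DLMP}
T.~De~Deyn, P.~Lank, K.~Manali~Rahul, and F.~Peng.
\newblock Categorical characterizations of regularity for algebraic stacks.
\newblock arXiv:2504.02813.

\bibitem{DGI}
W.~G. Dwyer, J.~P.~C. Greenlees, and S.~Iyengar.
\newblock Duality in algebra and topology.
\newblock {\em Adv. Math.}, 200:357--402, 2006.

\bibitem{HNR}
J.~Hall, A.~Neeman, and D.~Rydh.
\newblock One positive and two negative results for derived categories of algebraic stacks.
\newblock {\em J. Inst. Math. Jussieu}, 18:1087--1111, 2019.

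\bibitem{HR}
J.~Hall and D.~Rydh.
\newblock Algebraic groups and compact generation of their derived categories of representations.
\newblock {\em Indiana Univ. Math. J.}, 64:1903--1923, 2015.

\bibitem{J}
P.~J{\o}rgensen.
\newblock Amplitude inequalities for differential graded modules.
\newblock {\em Forum Math.}, 22:941--948, 2010.

\bibitem{Len}
H.~Lenzing.
\newblock Nilpotente Elemente in Ringen von endlicher globaler Dimension.
\newblock {\em Math. Z.}, 108:313--324, 1969.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher Algebra}.
\newblock Version of September 2017.

\bibitem{SAG}
J.~Lurie.
\newblock {\em Spectral Algebraic Geometry}.
\newblock Version of February 2018.

\bibitem{May}
J.~P. May.
\newblock The additivity of traces in triangulated categories.
\newblock {\em Adv. Math.}, 163:34--73, 2001.

\bibitem{Rob}
P.~Roberts.
\newblock Le th\'eor\`eme d'intersection.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 304:177--180, 1987.

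\bibitem{S}
V.~Sosnilo.
\newblock Regularity of spectral stacks and discreteness of weight-hearts.
\newblock arXiv:1901.02431.

\bibitem{Wat}
W.~C. Waterhouse.
\newblock {\em Introduction to Affine Group Schemes}.
\newblock Graduate Texts in Mathematics 66, Springer, 1979.

\end{thebibliography}
}

\end{document}
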